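# One integral instead of nets: a short proof of the two-stage sampling theorem for $\ell_p$ regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Drineas, Harb, Kumar and Mahoney showed that two rounds of row sampling solve $\ell_p$ regression to within a factor $1+\varepsilon$, for every $p\in[1,\infty)$. We give a short, self-contained proof with their exact sample sizes, approximation factors and success probabilities, and within their running time. Both rounds follow from Markov's inequality applied to one integral. The proof uses no nets, no chaining, no two-sided subspace embedding and no quoted concentration inequality. We also correct a misprint in the second-round probabilities and show that the correction is necessary.

## 1. Introduction

### 1.1 The theorem

Let $A\in\mathbb R^{n\times m}$ have rank $d\ge1$ and column space $V$. Let $b\in\mathbb R^n$ and $1\le p<\infty$. Unsubscripted norms are $\ell_p$ norms. Put $Z=\min_x\|Ax-b\|$ and

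$$
k=\max\{p/2+1,\;p\},\qquad L(\varepsilon)=d\ln\frac{36}{\varepsilon}+\ln200,\qquad r(\varepsilon)=\frac{36^p\,d^k\,L(\varepsilon)}{\varepsilon^2}.
$$

For $0<\varepsilon<1/7$, the two sample sizes of [1] are exactly $r_1=r(1/8)$ and $r_2=r(\varepsilon)$.

Call a basis $U\in\mathbb R^{n\times d}$ of $V$ *well conditioned* if

$$
\|x\|_2\le\|Ux\|\quad\text{for all }x\in\mathbb R^d,\qquad\quad \|Ue_j\|\le\tfrac54\sqrt d\quad\text{for all }j. \tag{1}
$$

The basis used in [1] satisfies $\|x\|_2\le\|Ux\|\le\sqrt d\,\|x\|_2$, so it qualifies. Write $U_i$ for the $i$th row, and set $\pi_i=\|U_i\|^p/\sum_l\|U_l\|^p$.

To *sample with probabilities* $q_1,\dots,q_n$ is to draw independent weights $w_i$, equal to $1/q_i$ with probability $q_i$ and to $0$ otherwise. The true and sampled costs of $y\in\mathbb R^n$ are

$$
f(y)=\sum_i|y_i|^p,\qquad g(y)=\sum_iw_i|y_i|^p .
$$

The algorithm computes a well-conditioned basis and then runs two stages.

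1. Sample with probabilities $p_i=\min\{1,r_1\pi_i\}$. Let $x_c$ be any minimizer of $g(Ax-b)$, and let $\rho=Ax_c-b$.
2. If $\rho=0$, return $\hat x=x_c$. Otherwise sample afresh with probabilities
$$
q_i=\min\Big\{1,\ \max\Big\{r_2\pi_i,\ r_2\frac{|\rho_i|^p}{\|\rho\|^p}\Big\}\Big\}, \tag{2}
$$
and return any minimizer $\hat x$ of the new $g(Ax-b)$.

**Theorem** ([1, Theorem 6]). *For every well-conditioned basis, (a) and (b) hold.*

**(a)** *With probability at least $0.6$, stage 1 keeps at most $20r_1$ rows and $\|Ax_c-b\|\le8Z$.*

**(b)** *With probability at least $0.5$, the event in (a) occurs, stage 2 keeps at most $40r_2$ rows, and $\|A\hat x-b\|\le(1+\varepsilon)Z$.*

**(c)** *A well-conditioned basis can be computed in time $O(nmd+nd^2\log n)$. Hence, on these events, stage $i$ takes time $O(nmd+nd^2\log n+\phi(20\,i\,r_i,m))$. Here $\phi(s,m)$ is the time to solve a rank-$d$ regression problem with at most $s$ rows and $m$ columns.*

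Time counts operations on real numbers, including powers. The bound stated in [1] has $d^5$ where (c) has $d^2$.

**A misprint.** The arXiv text of [1] prints $p_i$ where (2) has $r_2\pi_i$. Its analysis uses (2): the proof of its Lemma 9 invokes $\pi_i/q_i\le1/r_2$ whenever $q_i<1$. With the printed formula, (b) is false, as the Appendix shows.

### 1.2 Previous proofs

The cases $p=1$ and $p=2$ go back to Clarkson [2] and to Drineas, Mahoney and Muthukrishnan [3]. The proof in [1] uses the Löwner–John ellipsoid, two tail inequalities, a subspace embedding proved with a net, and six further lemmas involving a second net.

The simplest previous route that I know is due to an anonymous reviewer of [1], and is recorded there in a footnote to Section 4.1. One proves a subspace embedding for the span of $A$ and $b$. That embedding comes from Schechtman's argument [4], which Woodruff and Yasuda [5, §2.1] describe as the standard proof. Once a basis is available, it has four steps:

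1. Prove or quote Bernstein's inequality, for both tails.
2. Construct a net of the unit ball and bound its size.
3. Take a union bound over the net.
4. Extend from the net to the ball, by a series or bootstrap argument that bounds the sampled norm from above on the whole subspace.

Other routes use heavier tools. The general sensitivity framework [6] rests on VC theory. Lewis-weight sampling [7, 8] gives much smaller samples, using symmetrization together with comparison or chaining theorems. I claim no improvement on those sample sizes.

### 1.3 What is new

Lemma 1 below replaces all four steps, and is proved from scratch. It uses an exponential-moment estimate and the scaling of volume. The standard proof needs these same facts just to obtain Bernstein's inequality and the size of its net. Here they give the uniform bound directly.

The reason is convexity. If the sample underestimates the cost of one point, then it underestimates the average cost over a small copy of the whole domain. One integral detects this, wherever the point lies. No uniform upper bound on $g$ is needed.

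The lemma works on affine subspaces, so one calculation serves both stages. It also gives the factor $1+\varepsilon$ with the stated $r_2$, whereas the last lemma of [1] reaches $1+7\varepsilon$.

To my knowledge this proof is new, but its ideas have precedents:

- Integrating an exponential moment is the PAC-Bayesian method. Oliveira [9], following Audibert and Catoni, used it with Gaussian smoothing for lower tails of quadratic forms.
- The shrunken copy of a convex set comes from Blum and Kalai's analysis of universal portfolios [10].
- Comparing costs with those of the optimum, row by row, appears in active regression [11].
- The triangle-inequality step in stage 1 is from [1].
- The basis algorithm in Section 4 is a form of ellipsoidal rounding. It combines the rank-one update of Khachiyan and Nesterov [12, 13] with a test of only $d$ directions, as in Lovász's method (see [14]). It is included so that the proof needs neither John's theorem nor a quoted algorithm.

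## 2. The integral

Sample with arbitrary probabilities $q_i\in[0,1]$. Let

$$
F(y)=f(y)-g(y)=\sum_i(1-w_i)|y_i|^p
$$

be the amount by which the sample underestimates the cost of $y$.

**Lemma 1.** *Let $K$ be a compact convex subset of the unit ball of $\ell_p^n$, of dimension at most $d$, and fix $z\in K$. Suppose that $\Delta>0$ satisfies*

$$
\big|\,|y_i|^p-|y_i'|^p\,\big|\le\Delta q_i\qquad\text{whenever }y,y'\in K\text{ and }q_i<1. \tag{3}
$$

*If $0<3pt<\gamma\le1$, then*

$$
\Pr\big[F(y)-F(z)\ge\gamma\text{ for some unit vector }y\in K\big]\ \le\ t^{-d}\exp\Big(-\frac{(\gamma-3pt)^2}{8\Delta}\Big).
$$

**Proof.** Let $du$ be Lebesgue measure on $K$ within its affine hull, normalized to have total mass $1$. Put $s=\gamma-3pt$ and $\lambda=s/(4\Delta)$, and define

$$
H(y)=F(y)-(1-t)F(z)-t\int_KF(u)\,du,\qquad\quad W=\int_Ke^{\lambda H(u)}\,du .
$$

*The mean of $W$ is small.* For fixed $y\in K$ we have $H(y)=\sum_iX_i$, where

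$$
X_i=(1-w_i)h_i,\qquad h_i=|y_i|^p-(1-t)|z_i|^p-t\int_K|u_i|^p\,du .
$$

Since $K$ lies in the unit ball, $\sum_i|h_i|\le2$. If $q_i=1$, then $X_i=0$. Otherwise $|h_i|\le\Delta q_i$ by (3). So the $X_i$ are independent, with

$$
\mathbb EX_i=0,\qquad |X_i|\le\Delta,\qquad \mathbb EX_i^2\le\Delta|h_i| .
$$

Since $\lambda\Delta\le1$ and $e^x\le1+x+x^2$ on $[-1,1]$,

$$
\mathbb E\,e^{\lambda H(y)}\le\prod_i\big(1+\lambda^2\Delta|h_i|\big)\le e^{2\lambda^2\Delta}.
$$

Integrating over $y$ gives $\mathbb EW\le e^{2\lambda^2\Delta}$.

*One bad point makes $W$ large.* Suppose that $y\in K$ is a unit vector with $F(y)-F(z)\ge\gamma$. For $u\in K$, put $y_u=(1-t)y+tu$. Then $\|y_u\|\ge1-2t$. As $f\le1$ on $K$ and $g$ is convex,

$$
\begin{aligned}
f(y_u)&\ge1-2pt\ge(1-t)f(y)+tf(u)-2pt,\\
g(y_u)&\le(1-t)g(y)+tg(u).
\end{aligned}
$$

Subtract these inequalities and integrate over $u$:

$$
\int_KH(y_u)\,du\ \ge\ (1-t)\big(F(y)-F(z)\big)-2pt\ \ge\ s .
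$$

The points $y_u$ fill $(1-t)y+tK$, a subset of $K$ of measure at least $t^d$. By Jensen's inequality,

$$
W\ \ge\ t^d\int_Ke^{\lambda H(y_u)}\,du\ \ge\ t^de^{\lambda s}.
$$

By Markov's inequality, this happens with probability at most $t^{-d}e^{2\lambda^2\Delta-\lambda s}=t^{-d}e^{-s^2/(8\Delta)}$. ∎

## 3. Proof of (a) and (b)

### 3.1 Substituting the parameters

For $v=Ux\in V$, Cauchy–Schwarz and (1) give

$$
|v_i|\le\|U_i\|_2\|x\|_2\le d^{\max\{0,\,1/2-1/p\}}\,\|U_i\|\,\|v\|.
$$

Also $\sum_l\|U_l\|^p=\sum_j\|Ue_j\|^p\le(5/4)^pd^{p/2+1}$. Hence

$$
|v_i|^p\le D\,\pi_i\,\|v\|^p\quad\text{for all }v\in V,\qquad\text{where }D=(5/4)^pd^k. \tag{4}
$$

This is the only property of the basis that we use.

**Corollary 2.** *Let $0<\varepsilon<1/7$ and $\|c\|\le8$, and fix $z\in c+V$ with $\|z\|\le1$. Suppose that*

$$
q_i\ge r(\varepsilon)\max\{\pi_i,\ |c_i/8|^p\}\qquad\text{whenever }q_i<1 .
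$$

*Then, with probability at least $199/200$, every unit vector $y\in c+V$ satisfies*

$$
g(y)-g(z)>(1+\varepsilon)^{-p}-f(z). \tag{5}
$$

**Proof.** Write $r=r(\varepsilon)$ and $L=L(\varepsilon)$. We apply Lemma 1 with

$$
K=\{y\in c+V:\|y\|\le1\},\qquad\gamma=1-(1+\varepsilon)^{-p},\qquad t=(\varepsilon/36)^p .
$$

For a unit vector $y$, (5) says exactly that $F(y)-F(z)<\gamma$.

Suppose $q_i<1$, and put $\sigma=(Dq_i/r)^{1/p}$. Then $|c_i|\le8\sigma$, and (4) gives $|v_i|\le\sigma\|v\|$ on $V$. So for $y,y'\in K$,

$$
|y_i|\le|c_i|+\sigma\|y-c\|\le17\sigma,\qquad|y_i-y_i'|\le2\sigma .
$$

By the mean value theorem, (3) holds with $\Delta=2p\,17^{p-1}D/r$.

Bernoulli's inequality gives $\gamma\ge p\varepsilon(1+\varepsilon)^{-p}$, so $p\varepsilon\le(8/7)^p\gamma$. Therefore

$$
pt\le\Big(\frac{2}{63}\Big)^p\gamma<\frac{\gamma}{30},\qquad
pL\Delta=\frac2{17}\Big(\frac{85}{144}\Big)^p(p\varepsilon)^2\le\frac2{17}\Big(\frac{340}{441}\Big)^p\gamma^2<\frac{\gamma^2}{10}.
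$$

Thus $(\gamma-3pt)^2/(8\Delta)\ge(8.1/8)\,pL\ge pL$. The failure probability is at most $t^{-d}e^{-pL}=200^{-p}$. ∎

Fix an optimal residual $y^*=Ax^*-b$, so that $\|y^*\|=Z$.

### 3.2 Stage 1

Apply Corollary 2 to the probabilities $p_i$, with $c=z=0$ and with $1/8$ in place of $\varepsilon$. By homogeneity, with probability at least $199/200$,

$$
g(v)^{1/p}\ge\tfrac89\|v\|\qquad\text{for all }v\in V .
$$

We have $\mathbb Eg(y^*)\le Z^p$, and the expected number of rows kept is at most $r_1$. By Markov's inequality, $g(y^*)\le(3Z)^p$ except with probability at most $1/3$. Likewise, at most $20r_1$ rows are kept except with probability at most $1/20$.

Suppose all three events occur. Since $g^{1/p}$ is a seminorm and $g(\rho)\le g(y^*)$,

$$
\tfrac89\|\rho-y^*\|\le g(\rho-y^*)^{1/p}\le2\,g(y^*)^{1/p}\le6Z .
$$

Hence $\|\rho\|\le Z+\frac{27}4Z\le8Z$. The failure probability is at most $\frac1{200}+\frac13+\frac1{20}<0.39$. This proves (a).

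### 3.3 Stage 2

Condition on any successful outcome of stage 1. If $\rho=0$ there is nothing to prove. Otherwise $Z>0$. Rescaling $b$ and $x_c$ together does not change (2), so we may assume $(1+\varepsilon)Z=1$.

Now $\|\rho\|\le8$, and the residuals $Ax-b$ form the affine space $\rho+V$. Apply Corollary 2 with $c=\rho$ and $z=y^*$. The right side of (5) is zero. So, with probability at least $199/200$,

$$
g(y)>g(y^*)\qquad\text{for every residual }y\text{ with }\|y\|=1. \tag{6}
$$

The residual $\hat y=A\hat x-b$ satisfies $g(\hat y)\le g(y^*)$. By convexity, $g\le g(y^*)$ on the whole segment from $y^*$ to $\hat y$. By (6), this segment contains no unit vector. Since $\|y^*\|<1$, it follows that

$$
\|\hat y\|<1=(1+\varepsilon)Z .
$$

Finally, $\sum_iq_i\le2r_2$, so more than $40r_2$ rows are kept with probability at most $1/20$. The total failure probability is less than $0.39+\frac1{200}+\frac1{20}<0.5$. This proves (b). ∎

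**Remark.** The approximation guarantees use only lower bounds on the sampling probabilities. Also, $d^k$ may be replaced throughout by any number at least $1$ for which (4) holds. For $p=2$ and an orthonormal basis, $d$ is such a number. This gives the $d^2$ dependence noted after Theorem 6 of [1].

## 4. Proof of (c)

We use the inequalities $n^{-1/2}\|y\|_2\le\|y\|\le n^{1/2}\|y\|_2$ on $\mathbb R^n$.

Compute an orthonormal basis $Q$ of $V$ by Gram–Schmidt, in time $O(nmd)$. Start with $U=\sqrt n\,Q$, which satisfies the first condition in (1). While some column $y=Ue_j$ has $\|y\|>\frac54\sqrt d$, set

$$
\xi_i=\operatorname{sign}(y_i)\Big(\frac{|y_i|}{\|y\|}\Big)^{p-1},\qquad a=U^{\mathsf T}\xi,\qquad G=\frac{4dI+aa^{\mathsf T}}{4d+1},
$$

and replace $U$ by $UG^{-1/2}$.

*The first condition is preserved.* Hölder's inequality gives $|a^{\mathsf T}x|\le\|Ux\|$. The number $x^{\mathsf T}Gx$ is a convex combination of $\|x\|_2^2$ and $(a^{\mathsf T}x)^2$, so it is at most $\|Ux\|^2$. Substituting $G^{-1/2}x$ for $x$ gives $\|x\|_2\le\|UG^{-1/2}x\|$.

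*The loop stops.* Since $\|a\|_2\ge a_j=\|y\|>\frac54\sqrt d$, each step divides $\det(U^{\mathsf T}U)$ by

$$
\det G=\frac{1+\|a\|_2^2/(4d)}{(1+1/(4d))^d}\ \ge\ \frac{89}{64}\,e^{-1/4}\ >\ 1.08 .
$$

The determinant starts at $n^d$. It never falls below $n^{-d}$, because the first condition gives $\|Ux\|_2\ge n^{-1/2}\|x\|_2$. So the loop stops after $O(d\log n)$ steps, and then (1) holds.

*Cost.* The matrix $G^{-1/2}$ is a linear combination of $I$ and $aa^{\mathsf T}$, with coefficients determined by $d$ and $\|a\|_2$. Each step therefore takes time $O(nd)$, and the loop takes time $O(nd^2\log n)$. Computing the residual and the probabilities, and drawing the samples, takes time $O(nm)$.

On the successful events, both sampled matrices have rank $d$, as the definition of $\phi$ requires. Otherwise $g$ would be constant on a line in $c+V$ through $z$. That line contains a unit vector $y$, whereas (5) gives $g(y)>g(z)$ in both stages. The two regression solves therefore take time at most $\phi(20r_1,m)$ and $\phi(40r_2,m)$. ∎

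## Appendix. The misprint must be corrected

This appendix is not part of the proof. It shows that (b) fails if $r_2\pi_i$ in (2) is replaced by $p_i$.

Take $p=2$ and $m=d=1$, so that $r_1=82944\ln57600$, which is irrational. Fix an integer $n\ge100r_1$. Let $A$ be the all-ones column and let $b=e_1$. The unique optimum is $x^*=1/n$, and $p_i=r_1/n\le0.01$ for all $i$.

With probability at least $0.99-e^{-r_1}>0.98$, stage 1 drops row 1 and keeps some other row. Then $x_c=0$ and $\rho=-e_1$. The printed formula now gives $q_1=1$ and $q_i=r_1/n$ for $i>1$, whatever the value of $\varepsilon$. If stage 2 keeps $N$ of the rows $i>1$, it returns

$$
\hat x=\frac1{1+Nn/r_1}.
$$

These finitely many values do not depend on $\varepsilon$, and none equals $1/n$ because $r_1$ is irrational. For all sufficiently small $\varepsilon$, none of them is a $(1+\varepsilon)$-approximation. The algorithm as printed then fails with probability greater than $0.98$.
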